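\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Large deviations of ancestral diversity and\\ the edge density of the Brownian co-graphon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ count the distinct most recent common ancestors of $n$ random groups of $k$ leaves in a tree. For pairs in the Brownian tree, $\E[p^{N_n}]$ is the $n$-th moment of the edge density of the Brownian co-graphon. Chapuy asked for a true equivalent of these moments and for two-sided large deviation estimates on $N_n$. We solve both problems, and find the tails of the edge density up to a factor $1+o(1)$. The large deviation results hold for every $k$ and for a general class of binary fragmentation trees. Lower deviations have speed $n^{1/k}$ in all three phases identified by Haas and Miermont, while upper deviations have an explicit and universal rate function. The exact asymptotics rest on a nonlinear renewal theorem.
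\end{abstract}

\section{Introduction and main results}

Consider a rooted $\R$-tree carrying a diffuse probability measure on its leaves, and an integer $k\ge2$. Draw $n$ groups of $k$ leaves, all independently from this measure, and write $N_n=N_n(k)$ for the number of branchpoints that are the most recent common ancestor of at least one group. Next, mark the branchpoints independently with probability $p\in(0,1)$. Let $\Lambda_p$ be the conditional probability, given the marked tree, that the ancestor of a group is marked. Computing in two ways the probability that all $n$ ancestors are marked gives
\begin{equation}\label{eq:mom}
\E[\Lambda_p^n]=\E[p^{N_n}].
\end{equation}

For $k=2$ and the Brownian continuum random tree (CRT), $\Lambda_p$ is the edge density of the Brownian co-graphon. In particular, $\Lambda_{1/2}$ is the limiting edge density of uniform co-graphs \cite{BBFGMP,Stufler}, and the limiting proportion of inversions in uniform separable permutations \cite{BBFGP}. Chapuy \cite{Chapuy} introduced $N_n$ in order to understand this law. He proved that $N_n/(\sqrt n\log n)\to1/\sqrt{2\pi}$ in $L^2$, and that
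\begin{equation}\label{eq:chapuy}
e^{-C\sqrt n\log n}\le\E[\Lambda_p^n]\le e^{-c\sqrt n},\qquad
\P(N_n<c\sqrt n)\le e^{-c\sqrt n},\qquad \P(\Lambda_p>1-\eps)\le e^{-c/\eps}.
\end{equation}
Haas and Miermont \cite{HM} then established strong laws for $N_n(k)$ in fragmentation trees, and discovered a phase transition in $k$. Their results describe typical trees, whereas \eqref{eq:mom} is dominated by very atypical ones. Two problems of \cite[Section 2]{Chapuy} therefore remained: to close the gap in \eqref{eq:chapuy} with a true equivalent of the moments, and to describe the large deviations of $N_n$ on both sides of its mean.

We answer both. Our starting point is the urn representation of \cite{HM}. The large deviations come from exponential supermartingales of the fragmentation and from a supermultiplicative inequality. For the exact asymptotics, we show that a normalized Laplace transform of $1-\Lambda_p$ solves a quadratic renewal equation up to a factor $1+o(1)$, and that this alone forces it to be equivalent to an exponential. We first state the results for the CRT.

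\subsection{The Brownian tree case}

\begin{theorem}\label{thm:B1}
Let $\Lambda_p$ be the edge density of the Brownian co-graphon with parameter $p\in(0,1)$. There exists $\kappa_p\in(0,\infty)$ such that
\[
\E[\Lambda_p^n]\underset{n\to\infty}\sim 4\sqrt{\frac2\pi}\,\frac{1-p}{p}\,\sqrt n\,\exp\Big(-\kappa_p\sqrt n-\frac{\kappa_p^2}8\Big)
\]
and
\[
\P(\Lambda_p>1-\eps)=\P(\Lambda_{1-p}<\eps)\underset{\eps\downarrow0}\sim\frac{4\sqrt2}{\pi}\,\frac{1-p}p\,\frac1{\sqrt\eps}\exp\Big(-\frac{\kappa_p^2}{4\eps}\Big).
\]
\end{theorem}

The logarithm that governs the typical size of $N_n$ is thus absent from the moments. It does appear in the deviations of $N_n$, which are strongly asymmetric.

\begin{theorem}\label{thm:B2}
For pairs in the CRT, the following hold as $n\to\infty$.
\begin{itemize}
\item[\emph{(i)}] For $u>0$, $\log\P(N_n\le u\sqrt n)\sim-I(u)\sqrt n$, where $I$ is positive and convex, $I(u)\sim1/u$ as $u\downarrow0$, and $\log I(u)\sim-u\sqrt{\pi/2}$ as $u\to\infty$.
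\item[\emph{(ii)}] For $t\in(0,1)$, $\P(N_n\le t\,\E N_n)=\exp(-n^{(1-t)/2+o(1)})$.
\item[\emph{(iii)}] For $t>1$, $\log\P(N_n\ge t\,\E N_n)\sim-(t-1)^2(\log n)^2/(8\pi)$.
\item[\emph{(iv)}] For $u\in(0,1)$, $n^{-1}\log\P(N_n\ge un)\to(2-u)\log(1-u/2)-(1-u)\log(1-u)$.
\end{itemize}
\end{theorem}

\subsection{Fragmentation trees}

We work with binary conservative fragmentations. The dislocation measure is viewed as a measure $\nu$ on $(0,1/2]$: in the homogeneous fragmentation $(F_i(t),i\ge1)_{t\ge0}$, a mass $m$ splits into $ms$ and $m(1-s)$ at rate $\nu(\dd s)$, see \cite{Bertoin}. The associated continuum trees were constructed in \cite{HM04}. Their index of self-similarity does not affect the genealogy, and plays no role here. Throughout the paper we assume that, for some $\gamma\in(0,1)$ and $c_\nu\in(0,\infty)$,
\begin{equation}\label{eq:H}
\nu([u,1/2])\underset{u\downarrow0}\sim c_\nu u^{-\gamma}.\tag{$\mathbf H_\gamma$}
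\end{equation}
The main example is the beta-splitting measure
\[
\nu_\gamma(\dd s)=(s(1-s))^{-1-\gamma}\,\dd s,
\]
which gives the CRT when $\gamma=1/2$. By \cite[Theorems 1.3 and 1.6]{HM}, whose other hypothesis is automatic for binary $\nu$, there is an explicit $\m\in(0,\infty)$ such that
\begin{equation}\label{eq:HM}
\E N_n\sim\begin{cases}\m\,n^{1/k}&\text{if }k\gamma<1\text{ (subcritical case)},\\ \m\,n^{1/k}\log(n^{1/k})&\text{if }k\gamma=1\text{ (critical case)},\\ \m\,n^\gamma&\text{if }k\gamma>1\text{ (supercritical case)}.\end{cases}
\end{equation}

\subsection{Main results}

\subsubsection{Large deviations}

For lower deviations, the speed is the same in the three phases. The transition shows in the way the rate function vanishes.

\begin{theorem}[Lower deviations]\label{thm:low}
Assume \eqref{eq:H} and let $k\ge2$.
\begin{itemize}
\item[\emph{(i)}] For $p\in(0,1)$, the limit $\kappa_p=-\lim n^{-1/k}\log\E[p^{N_n}]$ exists in $(0,\infty)$. For $u>0$,
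\[
-\lim_{n\to\infty}n^{-1/k}\log\P(N_n\le un^{1/k})=I(u):=\sup_{0<p<1}(\kappa_p+u\log p)<\infty.
\]
\item[\emph{(ii)}] If $m\to\infty$ and $m=o(n^{1/k})$, then $\log\P(N_n\le m)\sim-n/m^{k-1}$. Moreover, $I(u)\sim u^{1-k}$ as $u\downarrow0$.
\item[\emph{(iii)}] If $k\gamma<1$, then $I(u)>0$ if and only if $u<\m$. If $k\gamma=1$, then $\log I(u)\sim-u/\m$ as $u\to\infty$, and
\[
\P(N_n\le t\,\E N_n)=\exp\big(-n^{(1-t)/k+o(1)}\big),\qquad 0<t<1.
\]
If $k\gamma>1$, then $I(u)=u^{-1/(k\gamma-1)+o(1)}$ as $u\to\infty$, and
\[
\P(N_n\le n^t)=\exp\big(-n^{(\gamma-t)/(k\gamma-1)+o(1)}\big),\qquad 1/k<t<\gamma.
\]
\end{itemize}
\end{theorem}

Upper deviations obey a single formula, whose rate function depends only on $\gamma$. Set
\[
J_\gamma(u)=\sup_{\theta>0}\Big\{\theta u+\log\big(1-(1-e^{-\theta})^{1/\gamma}\big)\Big\},\qquad 0<u<1,
\]
and note that $J_\gamma(u)\sim(1-\gamma)\gamma^{\gamma/(1-\gamma)}u^{1/(1-\gamma)}$ as $u\downarrow0$.

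\begin{theorem}[Upper deviations]\label{thm:up}
Assume \eqref{eq:H} and let $k\ge2$. If $d_n/n^\gamma\to\infty$, $\liminf d_n/\E N_n>0$ and $\limsup d_n/n<1$, then
\[
\log\P(N_n\ge\E N_n+d_n)\sim-nJ_\gamma(d_n/n).
\]
\end{theorem}

The function $J_\gamma$ was found by Feng and Hoppe \cite{FH} for the number of blocks of an Ewens--Pitman partition; see \cite{FFG} for the moderate regime. It appears here because the excess of ancestors can be produced along one branch, where the groups form a regenerative composition in the sense of \cite{GP}.

\subsubsection{Exact asymptotics}

\begin{theorem}\label{thm:sharp}
Let $\nu=\nu_\gamma$, assume that $a:=(k-1)\gamma\le3$, and fix $p\in(0,1)$. Then
\[
\E[\Lambda_p^n]\sim C_p\,n^\gamma\exp\Big(-\kappa_pn^{1/k}-\frac{\kappa_p^2}8\ind{k=2}\Big),\qquad C_p=\frac{1-p}p\cdot\frac{2k^\gamma\,\Gamma(1-\gamma)}{\gamma\,B(a,a)},
\]
where $B$ is the Beta function. Moreover, $\Lambda_p$ has a smooth density $\varrho$, and with $\lambda=(\kappa_p/(k\eps))^{k/(k-1)}$,
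\[
\varrho(1-\eps)\underset{\eps\downarrow0}\sim\frac{k\,C_p}{\sqrt{2\pi(k-1)\kappa_p}}\;\lambda^{\gamma+1-\frac1{2k}}\exp\Big(-\frac{k-1}k\,\kappa_p\lambda^{1/k}\Big).
\]
\end{theorem}

The condition $a\le3$ covers all subcritical and critical cases, and $k\le7$ for the CRT.

\begin{remark}
We have no closed form for $\kappa_p$. It plays the part of the first Airy zero in the law of the Brownian excursion area, see Section \ref{sec:area}. We do not treat non-binary trees, for which Theorem \ref{thm:low} can fail: if splits into $j$ equal parts also occur at rate $j^{-3}$, then $\P(N_n=1)$ decays only polynomially. The restriction on $a$ is discussed in Remark \ref{rem:a}.
\end{remark}

\subsection{Organisation of the paper}

Section \ref{sec:pre} sets up the urn scheme and the fragmentation tools. Section \ref{sec:exp} contains the exponential estimates, from which Theorems \ref{thm:low} and \ref{thm:up} are derived in Section \ref{sec:ld}. The nonlinear renewal theorem and Theorem \ref{thm:sharp} are proved in Section \ref{sec:sharp}. Section \ref{sec:ex} deduces the Brownian statements and gives other applications.

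\section{Preliminaries}\label{sec:pre}

The positive constants $c,C$ may change from line to line. They depend only on $\nu$, $k$ and the parameters fixed in each statement.

\subsection{The Poissonized urn scheme}

A branchpoint $b$ corresponds to the dislocation, at some time $t_b$, of a mass $m_b$ into $m_bs_b$ and $m_b(1-s_b)$. Given the tree, it is the ancestor of a group with probability
\[
P_b=m_b^k\,\chi(s_b),\qquad\text{where }\chi(s)=1-s^k-(1-s)^k\in[s,ks].
\]
One has $\sum_bP_b=1$ for each $k\ge2$, and $N_n$ is the number of occupied urns when $n$ balls are thrown with these probabilities \cite[Section 2.1]{HM}. By \eqref{eq:H},
\begin{equation}\label{eq:tails}
\nu(s\ge u)\le Cu^{-\gamma},\qquad\int_{s<u}s\,\nu(\dd s)\le Cu^{1-\gamma},\qquad\nu(\chi\ge u)\underset{u\downarrow0}\sim c_\nu k^\gamma u^{-\gamma}.
\end{equation}
Hence the concave function $\Psi(u)=\int(1-e^{-u\chi(s)})\nu(\dd s)$ satisfies
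\begin{equation}\label{eq:Psi}
\Psi(u)\le C\min(u,u^\gamma),\qquad\Psi(u)\underset{u\to\infty}\sim\Gamma(1-\gamma)c_\nu k^\gamma u^\gamma.
\end{equation}

Let $\cN(x)$ be the number of occupied urns when the number of balls is Poisson with mean $x^k$. It is stochastically increasing in $x$. The \emph{size} of a fragment is $x$ times its mass, and $y_b=xm_b$ is the size of $b$. Given the tree, the urns are occupied independently, so that for every $p>0$,
\begin{equation}\label{eq:prod}
\E[p^{\cN(x)}]=\E\Big[\prod_bw_p\big(y_b^k\chi(s_b)\big)\Big],\qquad w_p(u)=p+(1-p)e^{-u}.
\end{equation}
For $\delta\in(0,1)$ and $x_\pm^k=(1\pm\delta)n$, the obvious coupling gives
\begin{equation}\label{eq:depo}
\cN(x_-)\le N_n\le\cN(x_+)\quad\text{outside an event of probability at most }2e^{-c_\delta n}.
\end{equation}
Finally, \eqref{eq:HM} and $N_n\le n$ imply that $M(x)=\E\cN(x)$ is equivalent to $\m x$, $\m x\log x$ or $\m x^{k\gamma}$, according to the phase.

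\subsection{Basic tools}

We use two standard forms of the branching property, see \cite[Chapter 3]{Bertoin} and \cite{BM}.

\emph{The spine.} Follow the larger fragment at each dislocation, and let $y(t)$ be its size. The pairs $(t_b,s_b)$ met on the way form a Poisson process with intensity $\dd t\,\nu(\dd s)$, and $y(t)=x\prod_{t_b\le t}(1-s_b)$. The detached fragments evolve independently given the spine.

\emph{The pieces.} Freeze each fragment as soon as its size is at most $X$. We call the frozen fragments the \emph{$X$-pieces}. Their sizes $(z_i)$ sum to $x$, and given these sizes they evolve as independent copies of the fragmentation. Write $\cN(x)=\cN^{\le X}(x)+\cN^{>X}(x)$ according to the size of the occupied urns. Then
\begin{equation}\label{eq:pieces}
\cN^{\le X}(x)=\sum_i\cN_i(z_i),\qquad\sum_{b:\,y_b\le X}y_b^k\chi(s_b)=\sum_iz_i^k\le xX^{k-1},
\end{equation}
where the $\cN_i$ are independent copies of $\cN$.

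\begin{lemma}\label{lem:super}
Fix $x>0$. Let $\phi$ be a measurable function such that $|\phi(y,s)|\le Cy^2s$ and $\int(e^{\phi(y,s)}-1)\nu(\dd s)\le0$ for all $y\le x$. Then $\E[\exp\sum_b\phi(y_b,s_b)]\le1$.
\end{lemma}

\begin{proof}
Since $\sum_b2y_b^2s_b(1-s_b)=x^2$, the pure-jump process $\mathcal E_t=\exp\sum_{t_b\le t}\phi(y_b,s_b)$ is bounded and has bounded variation. By the compensation formula, its drift is $\mathcal E_t\sum_i\int(e^{\phi(xF_i(t),s)}-1)\nu(\dd s)\le0$. It is thus a bounded supermartingale.
\end{proof}

\section{Exponential estimates}\label{sec:exp}

\subsection{Small urns and small pieces}

\begin{lemma}\label{lem:urns}
Let $Z(x)=\mathrm{Card}\{b:1/2\le x^kP_b\le1\}$. There is $c_1>0$ such that $\P(Z(x)\le c_1x)\le Ce^{-c_1x}$ for all $x>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, we can fix $X\ge1$ such that $\nu(1/2\le y^k\chi\le1)\ge cy^{k\gamma}$ for $y>X$. Let
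\[
\phi(y,s)=\ind{y>X}\big(\eta\min(ys,X)-\ind{1/2\le y^k\chi(s)\le1}\big),\qquad 0<\eta\le1/X.
\]
For $y>X$ we have $\int(e^\phi-1)\dd\nu\le C\eta y^\gamma-cy^{k\gamma}$, which is negative if $\eta$ is small.

Each $X$-piece is either the smaller child of a dislocation of size $>X$, or the end of a chain of larger children issued from the root or from a smaller child of size $>X$. Therefore $x\le X+\sum_{y_b>X}\min(y_bs_b,X)$. Lemma \ref{lem:super} now yields $\E[e^{-Z(x)}]\le e^{-\eta(x-X)}$, and we take $c_1=\eta/2$.
\end{proof}

\begin{lemma}\label{lem:dust}
For each $\delta>0$ there is $\eps>0$ such that, for $x\ge X$, the $X$-pieces satisfy
\[
\P\Big(\sum_iz_i\ind{z_i<\eps X}\ge\delta x\Big)\le e^{-x/X}.
\]
\end{lemma}

\begin{proof}
By scaling, take $X=1$. Fix $\eta\in(0,1/2)$ such that $\nu(\eta\le ys\le1)\ge cy^\gamma$ for all $y>1$. Let $A=(1+1/\eta)/\delta$, $\eps<\min(\eta,1/A)$, and
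\[
\phi(y,s)=\ind{y>1}\big(Ays\ind{ys<\eps}-\ind{\eta\le ys\le1}\big).
\]
For $y>1$ we have $\int(e^\phi-1)\dd\nu\le(CA\eps^{1-\gamma}-c)y^\gamma\le0$ if $\eps$ is small. Pieces of size $<\eps$ are smaller children, so the positive terms of $\sum_b\phi(y_b,s_b)$ add up to $A\sum_iz_i\ind{z_i<\eps}$. Each negative term creates a piece of size at least $\eta$, so there are at most $x/\eta$ of them. By Lemma \ref{lem:super}, the probability is at most $e^{x/\eta-A\delta x}=e^{-x}$.
\end{proof}

\subsection{Positive exponential moments}

For $\theta>0$, define $\ell(\theta)>0$ by $(\ell/(1+\ell))^\gamma=1-e^{-\theta}$, so that $\ell(\theta)\sim\theta^{1/\gamma}$ as $\theta\downarrow0$. Set
\[
R(X,x)=\sum_{j\in\mathbb Z:\ X<2^j<2x}\min\big(2^{j(k-1)},2^{j(k\gamma-1)}\big).
\]
In each of the three phases, $xR(0,x)\le CM(x)$ for $x\ge2$.

\begin{proposition}\label{prop:mgf}
Fix $\delta\in(0,1)$ and $\theta_0>0$. For all $\theta\in(0,\theta_0]$, $x>0$ and $X\ge0$,
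\[
\log\E\big[e^{\theta\cN^{>X}(x)}\big]\le(1+\delta)\ell(\theta)x^k+C\theta xR(X,x).
\]
If moreover $X<\delta x$ and $\ell(\theta)x^k\ge C$, the left-hand side is at least $(1-\delta)^2\ell(\theta)x^k$.
\end{proposition}

\begin{proof}
Let $w=w_{e^\theta}\ge1$. For $\lambda,u>0$,
\[
D(\lambda,u):=\int\big(w(u\chi)e^{-\lambda u\chi}-1\big)\dd\nu=(e^\theta-1)\Psi((1+\lambda)u)-e^\theta\Psi(\lambda u).
\]
Put $\lambda_\pm=(1\pm\delta)\ell(\theta)$. The ratio of $(\lambda_\pm/(1+\lambda_\pm))^\gamma$ to $1-e^{-\theta}$ is above $1$ for $\lambda_+$ and below $1$ for $\lambda_-$, and stays away from $1$ uniformly in $\theta\le\theta_0$. By \eqref{eq:Psi}, there is thus $A$ such that $D(\lambda_+,u)\le0$ whenever $\ell(\theta)u\ge A$.

If $\ell(\theta)u<A$, then $v=\theta\min(u,u^\gamma)$ is bounded by a constant $A'$. Subadditivity and concavity of $\Psi$ give, for a large constant $A''$,
\[
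D(A''v/u,u)\le(e^\theta-1)\Psi(u)-\Psi(A''v)\le Cv-v\,\Psi(A''A')/A'\le0.
\]
So for each $y$ we have found $\lambda(y)\le\lambda_++A''\theta\min(1,y^{k\gamma-k})$ with $D(\lambda(y),y^k)\le0$. Apply Lemma \ref{lem:super} to $\phi=\ind{y>X}(\log w(y^k\chi)-\lambda(y)y^k\chi)$. Grouping the sizes dyadically and using \eqref{eq:pieces}, we get
\[
\sum_{y_b>X}\lambda(y_b)y_b^k\chi(s_b)\le\lambda_+x^k+C\theta xR(X,x),
\]
which proves the upper bound.

For the lower bound, consider $e^{\lambda_-y(t)^k}\prod w(y_b^k\chi(s_b))$, the product being over the dislocations of the spine up to time $t$. Stop this bounded process when $y(t)\le\delta x$. Define $\Psi_1$ as $\Psi$, with $1-(1-s)^k\ge\chi(s)$ in place of $\chi(s)$; then $\Psi_1\sim\Psi$ at infinity. When $y(t)^k=u$, the relative drift of the process is at least
\[
(e^\theta-1)\Psi((1+\lambda_-)u)-e^\theta\Psi_1(\lambda_-u),
\]
which is nonnegative if $\ell(\theta)u$ is large enough. The stopped process is then a submartingale, and $e^{\lambda_-x^k}\le e^{\lambda_-(\delta x)^k}\E[e^{\theta\cN^{>X}(x)}]$.
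\end{proof}

\subsection{Concentration at small scales}

\begin{proposition}\label{prop:conc}
Fix $\delta>0$. For $x\ge X\ge C$, with probability at least $1-3e^{-cx/X}$, the ratio
\[
\frac{\cN^{\le X}(x)}{xM(X)/X}
\]
belongs to $(1-\delta,1+\delta)$ if $k\gamma\le1$, and exceeds a positive constant if $k\gamma>1$.
\end{proposition}

\begin{proof}
Condition on the $X$-pieces and let $\xi_i=\cN_i(z_i)/M(X)$. Since $M(X)\ge cX^{k\gamma}$, we have $\ell(1/M(X))\le CX^{-k}$. Proposition \ref{prop:mgf} with cutoff $0$ gives $\log\E e^{\xi_i}\le Cz_i/X$, hence $\E[\xi_i^2e^{\xi_i/2}]\le C\,\E[e^{\xi_i}-1]\le Cz_i/X$. Consequently
\[
\log\E\exp\Big(t\sum_i(\xi_i-\E\xi_i)\Big)\le Ct^2x/X,\qquad|t|\le1/2.
\]
For any fixed $\eta>0$, it follows that $\cN^{\le X}(x)$ is within $\eta xM(X)/X$ of $\sum_iM(z_i)$, except with probability $2e^{-cx/X}$.

Now $M(z)/z\le CM(X)/X$ for all $z\le X$. For $z\in[\eps X,X]$, the ratio of $M(z)/z$ to $M(X)/X$ tends uniformly to $1$ if $k\gamma\le1$, and is bounded below if $k\gamma>1$. We conclude by Lemma \ref{lem:dust}.
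\end{proof}

\section{Large deviations}\label{sec:ld}

\subsection{A supermultiplicative inequality}

The next lemma says that the tree can be cut into nearly equal parts at a small cost.

\begin{lemma}\label{lem:rep}
Fix $\delta\in(0,1)$. For $X\ge C$, $x\ge CX$, $r=\lfloor(1+\delta)x/X\rfloor$ and every nonincreasing $\Phi:\R_+\to\R_+$,
\[
\E\,\Phi(\cN(x))\ge\exp\Big(-Cx\frac{\log X}X\Big)\,\E\,\Phi\Big(\sum_{i=1}^r(1+\cN_i(X))\Big).
\]
The constants do not depend on $\Phi$.
\end{lemma}

\begin{proof}
We first claim that, for $y\ge2$,
\begin{equation}\label{eq:onestep}
\E\,\Phi(\cN(y))\ge cy^{-k}\int_{s\ge1/y}\nu(\dd s)\,\E\,\Phi\big(1+\cN_1(ys)+\cN_2(y(1-s))\big).
\end{equation}
Let $b$ be the first dislocation of the spine with $s_b\ge1/y$. By \eqref{eq:tails}, $\P(t_b\le y^{-k},s_b\in\dd s)\ge cy^{-k}\nu(\dd s)$ for $s\ge1/y$. Independently, with probability at least $1/2$, the ratios $s<1/y$ met by the spine before time $y^{-k}$ sum to at most $Cy^{-k}$. On these events $1-m_b^k\le Cy^{-k}$. With conditional probability at least $e^{-C}$, all balls then fall in $b$ or in the two subtrees above it. Stochastic monotonicity gives \eqref{eq:onestep}.

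By \eqref{eq:H}, choose $s_0\le1/2$ such that $\nu([\sigma/(1+\delta),\sigma])\ge1$ for all $\sigma\le s_0$. Let $A=4/(\delta s_0^3)$, $X\ge2A$ and $x>AX$. For $y>X$, put $\sigma(y)=X/y$ if $X/s_0\le y\le AX$, and $\sigma(y)=s_0$ otherwise. By \eqref{eq:onestep}, at the cost of a factor $cy^{-k}$, an independent summand $\cN(y)$ inside $\Phi$ may be replaced by $1+\cN_1(ys)+\cN_2(y(1-s))$ for some $s\in[\sigma(y)/(1+\delta),\sigma(y)]$. Start from $x$ and repeat until all sizes are at most $X$. This builds a finite deterministic binary tree, in which all ratios $s$ are at least $1/(2A)$.

For $z\ge X$, at most $2Ax/z$ nodes have size $>z$, since the tree stopped at size $z$ has leaves of size at least $z/(2A)$. Summing over $z=2^jX$, the product of all the factors is at least $\exp(-Cx\log X/X)$.

It remains to count the leaves. The maximal nodes of size at most $AX$ have size at least $s_0AX/2$, so there are at most $2x/(s_0AX)$ of them. Each sheds leaves of size in $[X/(1+\delta),X]$ until a remainder smaller than $X/s_0$ is left, and this remainder produces at most $2/s_0^2$ leaves. The total is at most $(1+\delta)x/X+4x/(s_0^3AX)=(1+2\delta)x/X$. Each leaf contributes a variable dominated by $\cN(X)$, and there are fewer internal nodes than leaves. Replacing $\delta$ by $\delta/2$ ends the proof.
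\end{proof}

\subsection{Lower deviations: proof of Theorem \ref{thm:low}}

All speeds involved are $o(n)$, so by \eqref{eq:depo} we may work with $\cN(x)$ and let $x^k/n$ tend to $1$ at the end.

\medskip\noindent\textbf{Proof of (i).} The function $\varkappa_x(\theta)=-x^{-1}\log\E e^{-\theta\cN(x)}$ is concave, nondecreasing, zero at $0$, and at most $x^{k-1}$. By Lemma \ref{lem:rep},
\[
\limsup_{x\to\infty}\varkappa_x(\theta)\le(1+\delta)\big(\varkappa_X(\theta)+\theta/X\big)+C\log X/X.
\]
Hence $\varkappa_x(\theta)$ converges to a finite limit $\varkappa(\theta)$, and $\varkappa(\theta)=o(\theta)$ as $\theta\to\infty$. By \eqref{eq:prod} and Lemma \ref{lem:urns}, $\varkappa(\theta)>0$ for $\theta>0$. Thus $\kappa_p=\varkappa(-\log p)$ exists, and $I$ is finite and convex, hence continuous, on $(0,\infty)$.

Chernoff's inequality gives the upper bound on $\P(\cN(x)\le ux)$. Conversely, Lemma \ref{lem:rep} and Cram\'er's theorem give, for $X$ large,
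\[
\liminf_{x\to\infty}\frac1x\log\P\big(\cN(x)\le(1+2\delta)ux\big)\ge-C\frac{\log X}X-(1+\delta)\sup_{\theta\ge0}\big(\varkappa_X(\theta)-\theta u\big).
\]
Choose $\theta_1$ with $\varkappa(\theta_1)<\theta_1u$. By concavity, the supremum can be restricted to $[0,\theta_1]$ when $X$ is large. By monotonicity, it is then within $\eta u$ of the maximum over a grid of mesh $\eta$. Its upper limit as $X\to\infty$ is therefore at most $I(u)$. Continuity of $I$ concludes.

\medskip\noindent\textbf{Proof of (ii).} Take $m$ an integer and $X=(1+\delta)x/m$ in Lemma \ref{lem:rep}, and require all $\cN_i(X)$ to vanish. This gives $\P(\cN(x)\le m)\ge\exp(-Cm\log X-mX^k)$, which is the desired lower bound.

For the upper bound we order the leaves, as in \cite[Section 4]{Chapuy}, by choosing a left and a right subtree at each branchpoint. Given $m$ branchpoints, the cuts between their left and right subtrees divide the leaves into at most $m+1$ intervals. With probability at least $(m+1)^{1-k}$, a group lies in a single interval, and its ancestor is then none of these branchpoints. Revealing the groups one at a time, we obtain
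\[
\P(N_n\le m)\le\P\big(\mathrm{Bin}(n,(m+1)^{1-k})\le m\big)\le\exp\big(-(1+o(1))n/m^{k-1}\big).
\]
The claim on $I$ follows from (i) by a diagonal argument.

\medskip\noindent\textbf{Proof of (iii).} Use Lemma \ref{lem:rep} with Markov's inequality on one side, and Proposition \ref{prop:conc} on the other. For $X\ge C$ and $x\ge CX$,
\[
\P\Big(\cN(x)\le(1+\delta)x\frac{M(X)}X\Big)\ge e^{-Cx\log X/X},\qquad\P\Big(\cN(x)\le\beta x\frac{M(X)}X\Big)\le3e^{-cx/X},
\]
where $\beta=1-\delta$ if $k\gamma\le1$, and $\beta$ is a positive constant otherwise. If $k\gamma<1$, then $M(X)/X\to\m$ and the claim follows.

If $k\gamma\ge1$, we bound $\P(\cN(x)\le ux)$ from each side by matching the threshold with $ux$. This requires $\log X=(1+O(\delta))u/\m$ when $k\gamma=1$, and $X\asymp u^{1/(k\gamma-1)}$ when $k\gamma>1$. Taking $u$ large and fixed gives the behavior of $I$. Taking $u=(1+O(\delta))t\m\log x$, respectively $u\asymp x^{kt-1}$, gives the two displayed estimates.\qed

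\subsection{Upper deviations: proof of Theorem \ref{thm:up}}

We use the one-sided G\"artner--Ellis theorem \cite{PS}. Suppose that $v_n\to\infty$ and $v_n^{-1}\log\E e^{tv_nW_n}\to\mathcal L(t)$ for $t>0$, with $\mathcal L$ strictly convex and $C^1$. Then $v_n^{-1}\log\P(W_n\ge u)\to-\sup_{t>0}(tu-\mathcal L(t))$ for $u$ in the range of $\mathcal L'$. By passing to subsequences, we may assume that $d=d_n$ is such that $d/n$ converges in $[0,1)$ and $d/\E N_n$ converges in $(0,\infty]$.

\medskip\noindent\textbf{When $d/n$ has a positive limit.} Fix $\theta>0$ and let $\beta_j=(1+\ell(\theta))^{-j}\,\E e^{\theta N_j}$. Proposition \ref{prop:mgf} with $X=0$ and $x^k=n/(1+\ell(\theta))$ yields
\[
\sum_je^{-n}\frac{n^j}{j!}\,\beta_j=e^{o(n)}.
\]
The term $j=n$ shows that $\beta_n\le e^{o(n)}$. The terms with $|j-n|>\delta n$ are then negligible, so $\beta_j\ge e^{-o(n)}$ for some $j$ with $|j-n|\le\delta n$. Since $|\log(\beta_{j+1}/\beta_j)|$ is bounded, $\beta_n=e^{o(n)}$. Thus
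\[
\frac1n\log\E e^{\theta N_n}\longrightarrow\log(1+\ell(\theta))=-\log\big(1-(1-e^{-\theta})^{1/\gamma}\big).
\]
This limit is convex and analytic, and its derivative increases from $0$ to $1$. The result follows since $\E N_n=o(n)$.

\medskip\noindent\textbf{When $d=o(n)$.} Let $v=(d/n^\gamma)^{1/(1-\gamma)}$, so that $v\to\infty$ and $v=o(d)$. Let $x^k=\rho n$ with $\rho$ fixed and close to $1$. If $d/\E N_n\to\infty$, take $X=0$.

Otherwise $k\gamma\le1$, and we take $X=n^{1/k}/(v\log n)$. If $k\gamma<1$, then $v\asymp x^{(1-k\gamma)/(1-\gamma)}$, so $X\to\infty$ and $R(X,x)\to0$. If $k\gamma=1$, then $v\asymp(\log x)^{1/(1-\gamma)}$ and $R(X,x)=O(\log\log x)$. In both situations $M(X)/X\sim M(x)/x$.

In all cases $X=o(x)$ and $xR(X,x)=o(d)$. Proposition \ref{prop:mgf} with $\theta=tv/d$ gives
\[
v^{-1}\log\E\exp\big(tv\,\cN^{>X}(x)/d\big)\to\rho\,t^{1/\gamma},\qquad t>0.
\]
Hence $v^{-1}\log\P(\cN^{>X}(x)\ge ud)\to-\sup_{t>0}(tu-\rho t^{1/\gamma})$ for $u>0$. Moreover, for any $\delta>0$ and $\rho$ close enough to $1$, we have $|\cN^{\le X}(x)-\E N_n|\le\delta d$ for large $n$, except with probability $3e^{-cv\log n}$. This is trivial if $X=0$ and follows from Proposition \ref{prop:conc} otherwise. Using \eqref{eq:depo} and letting $\rho,u\to1$, we get
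\[
\log\P(N_n\ge\E N_n+d)\sim-(1-\gamma)\gamma^{\gamma/(1-\gamma)}v\sim-nJ_\gamma(d/n).
\]
This proves Theorem \ref{thm:up}.\qed

\section{Exact asymptotics}\label{sec:sharp}

Theorem \ref{thm:sharp} will follow from the next result, whose proof is postponed to Section \ref{sec:ren}. Note that no rate of convergence is assumed in \eqref{eq:ren}.

\begin{theorem}[Nonlinear renewal theorem]\label{thm:ren}
Let $0<a\le3$ and let $S$ have the $\mathrm{Beta}(a,a)$ law. Let $h$ vanish on $(0,1)$ and be continuous and positive on $[1,\infty)$, with $\log h(x)=O(x)$. If
\begin{equation}\label{eq:ren}
h(x)\underset{x\to\infty}\sim\E\big[h(xS)\,h(x(1-S))\big],
\end{equation}
then $h(x)\sim e^{-\kappa x}$ for some $\kappa\in\R$.
\end{theorem}

\subsection{The Laplace transform}\label{sec:lap}

Fix $p\in(0,1)$, and let $w=w_p$, $Y=1-\Lambda_p$ and $L(\lambda)=\E e^{-\lambda Y}$. Since $Y$ is the sum of $P_b$ over the unmarked $b$, we have
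\[
L(\lambda)=\E\prod_bw(\lambda P_b),\qquad f(x):=L(x^k)=\E[p^{\cN(x)}].
\]

\begin{proposition}\label{prop:lap}
Under the hypotheses of Theorem \ref{thm:sharp}, $L(\lambda)\sim C_p\lambda^\gamma\exp(-\kappa_p\lambda^{1/k})$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Given the spine up to time $t$, the conditional expectation of $\prod_bw(x^kP_b)$ is
\[
f(y(t))\prod w(y_b^k\chi(s_b))f(y_bs_b),
\]
where the product is over the dislocations of the spine up to time $t$. This bounded pure-jump process has constant mean. As $f$ is positive and $C^1$, its relative jumps are $O(s_b)$. Applying the compensation formula and differentiating at $t=0$, we get
\begin{equation}\label{eq:gen}
\int\big(w(x^k\chi(s))\,Q_x(s)-1\big)\nu(\dd s)=0,\qquad Q_x(s)=\frac{f(xs)f(x(1-s))}{f(x)}.
\end{equation}

By the proof of Theorem \ref{thm:low}(i), and since $f(x)\ge e^{-x^k}$, we have $f(x)\ge e^{-Cx}$ for all $x\ge0$. The function $-\log L$ is concave and vanishes at $0$, so
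\[
0\le-f'(x)/f(x)\le-k\log f(x)/x\le C.
\]
Hence $|Q_x(s)-1|\le Cxs$ for $s<1/x$. By \eqref{eq:tails}, equation \eqref{eq:gen} becomes
\[
\int_{s\ge1/x}w(x^k\chi(s))\,Q_x(s)\,\nu(\dd s)=(1-p)\Psi(x^k)+O(x^\gamma).
\]
On this domain $w(x^k\chi(s))\to p$ uniformly, because $k\ge2$. For $\nu=\nu_\gamma$ we have $c_\nu=1/\gamma$, so \eqref{eq:Psi} gives
\[
\int_{1/x}^{1/2}\frac{f(xs)f(x(1-s))}{(s(1-s))^{1+\gamma}}\,\dd s\sim\frac{1-p}p\cdot\frac{\Gamma(1-\gamma)k^\gamma}\gamma\,x^{k\gamma}f(x).
\]
This is exactly \eqref{eq:ren} for $h(x)=\ind{x\ge1}f(x)/(C_px^{k\gamma})$ and $a=(k-1)\gamma$. Theorem \ref{thm:ren} applies, and its exponent must be $\kappa_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We use the classical method of exponential tilting. Let $\P_\lambda$ have density $e^{-\lambda Y}/L(\lambda)$ with respect to $\P$, and set
\[
\eps=\frac{\kappa_p}k\lambda^{1/k-1},\qquad\sigma^2=\frac{(k-1)\kappa_p}{k^2}\lambda^{1/k-2}.
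\]
Since $1/\sigma=o(\lambda)$, Proposition \ref{prop:lap} and a Taylor expansion give, for every real $t$,
\[
\E_\lambda\big[e^{-t(Y-\eps)/\sigma}\big]=e^{t\eps/\sigma}\frac{L(\lambda+t/\sigma)}{L(\lambda)}\underset{\lambda\to\infty}\longrightarrow e^{t^2/2}.
\]
So $(Y-\eps)/\sigma$ is asymptotically standard normal under $\P_\lambda$. In particular, $Y/\eps\to1$ in probability.

\medskip\noindent\textbf{The moments.} Taking $\lambda=n$, we have $\E[\Lambda_p^n]=L(n)\,\E_n[((1-Y)e^Y)^n]$. The integrand lies in $[0,1]$, and its logarithm is $-(1+o(1))nY^2/2$ in probability. Now $n\eps^2/2$ equals $\kappa_p^2/8$ if $k=2$, and tends to $0$ if $k\ge3$. The first claim follows.

\medskip\noindent\textbf{The density.} For $\lambda\ge0$ and $\omega\ne0$, let $z^k=\max(A\lambda,|\omega|)$, where $A\ge1$ is so large that $L(\lambda)\ge e^{-c_1z/2}$. For each urn counted by $Z(z)$,
\begin{align*}
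|w((\lambda+i\omega)P_b)|^2&=w(\lambda P_b)^2-2p(1-p)e^{-\lambda P_b}(1-\cos(\omega P_b))\\
&\le w(\lambda P_b)^2\exp(-c\,\omega^2z^{-2k}).
\end{align*}
For the other urns, $|w((\lambda+i\omega)P_b)|\le w(\lambda P_b)$. Lemma \ref{lem:urns} therefore yields
\[
\frac{|L(\lambda+i\omega)|}{L(\lambda)}\le\exp(-c\,\omega^2z^{1-2k})+Ce^{-c_1z/2}\le C\exp(-c\,\omega^2z^{1-2k}).
\]
For $\lambda=0$ this bound is $C\exp(-c|\omega|^{1/k})$, so the density $\varrho$ exists and is smooth. For large $\lambda$ and $\omega=t/\sigma$, it is at most $C\exp(-c\min(t^2,|t|^{1/k}))$. By Fourier inversion and dominated convergence, the density of $(Y-\eps)/\sigma$ at $0$ under $\P_\lambda$ satisfies
\[
\frac{\sigma e^{-\lambda\eps}\varrho(1-\eps)}{L(\lambda)}\longrightarrow\frac1{\sqrt{2\pi}}.
\]
With Proposition \ref{prop:lap}, this is the second claim.\qed

\subsection{Proof of Theorem \ref{thm:ren}}\label{sec:ren}

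A Laplace transform turns \eqref{eq:ren} into a perturbed fractional Riccati equation near its blow-up point. For such equations, the blow-up rate was derived by asymptotic matching in \cite{RO}, and related coefficient asymptotics were inferred heuristically in \cite{GGP}. We instead pass to similarity variables, as Giga and Kohn did for heat equations \cite{GK}, and classify the solutions of the limiting equation. The classification adapts the frequency-domain method for Volterra equations, see \cite{GLS}.

Let $K(r)=e^{-ar}(1-e^{-r})^{a-1}\ind{r>0}/B(a,a)$ be the density of $-\log S$, and write $\widehat K(\omega)=\int e^{-i\omega r}K(r)\dd r$.

\begin{lemma}\label{lem:liou}
Let $0<a\le3$. Let $V:\R\to\R$ be smooth, bounded together with all its derivatives, with $\inf V>0$. If $V=K*V^2$, then $V\equiv1$.
\end{lemma}

\begin{proof}
If $a\le1$, set $K_1=K$ and $\beta=0$. If $a>1$, let $\beta=1/(2a-1)$ and let $K_1$ be the density of $-\log S_1$, where $S_1$ is $\mathrm{Beta}(a,a-1)$. In that case
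\[
\widehat K_1(\omega)=\frac{\Gamma(2a-1)\Gamma(a+i\omega)}{\Gamma(a)\Gamma(2a-1+i\omega)}=(1+i\beta\omega)\widehat K(\omega).
\]
So in both cases, $W=V^2-1$ satisfies $K_1*W=V-1+\beta V'$. We claim that
\begin{equation}\label{eq:sign}
-\omega\,\mathrm{Im}\,\widehat K_1(\omega)>0\qquad\text{for }\omega\ne0.
\end{equation}
For $a\le1$, this holds because $K$ is strictly decreasing on $(0,\infty)$. For $1<a\le3$ and $\omega>0$, the series for $\Gamma'/\Gamma$ gives
\[
-\arg\widehat K_1(\omega)=\int_a^{2a-1}\sum_{j\ge0}\frac\omega{(t+j)^2+\omega^2}\,\dd t.
\]
As $t\ge1$, the sum is less than $\int_0^\infty\omega\,\dd y/(y^2+\omega^2)=\pi/2$. The right-hand side thus lies in $(0,(a-1)\pi/2)\subset(0,\pi)$, proving \eqref{eq:sign}.

Let $W_T=\zeta_TW$, where $\zeta_T$ is smooth, equals $1$ on $[-T,T]$, vanishes outside $[-T-1,T+1]$, and is bounded in $C^1$ uniformly in $T$. Put $\eta_T=\sup_{|\tau|\ge T}(|W|+|W'|)(\tau)$. Since $K_1$ has a finite mean, $\int_\R W_T\,(K_1*W_T')$ differs by at most $C\eta_T$ from
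\begin{align*}
\int_{-T}^TW\,(K_1*W')&=\int_{-T}^T(V^2-1)(V'+\beta V'')\\
&=\Big[\frac{V^3}3-V+\beta WV'\Big]_{-T}^T-2\beta\int_{-T}^TV(V')^2\le C\eta_T.
\end{align*}
By Plancherel's formula, $\int-\omega\,\mathrm{Im}\,\widehat K_1(\omega)\,|\widehat W_T(\omega)|^2\dd\omega\le C\eta_T$. Let $\psi$ be any function with $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$. By \eqref{eq:sign} and Fatou's lemma,
\begin{equation}\label{eq:L2}
\|\psi*W\|_2^2\le\liminf_{T\to\infty}\|\psi*W_T\|_2^2\le C_\psi\lim_{T\to\infty}\eta_T.
\end{equation}

In particular, $\psi*W$ is square integrable. Being uniformly continuous, it vanishes at $\pm\infty$. Let $V_\infty$ be a locally uniform limit of translates $V(\tau_j+\cdot)$ with $|\tau_j|\to\infty$. Then $\psi*(V_\infty^2-1)=0$ for all $\psi$ as above. The bounded function $V_\infty^2-1$ thus has its Fourier transform supported at $0$, and is constant. Since $V_\infty=K*V_\infty^2$ and $V_\infty>0$, we get $V_\infty\equiv1$. By the Arzel\`a--Ascoli theorem, $\eta_T\to0$. Returning to \eqref{eq:L2}, we find $\psi*W=0$ for all $\psi$, and the same argument gives $V\equiv1$.
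\end{proof}

We turn to the theorem. Let $\kappa$ be the supremum of the $r$ such that $\int e^{rx}h(x)\dd x<\infty$. It is a real number since $\log h(x)=O(x)$. Relation \eqref{eq:ren} is invariant under $h(x)\mapsto e^{\kappa x}h(x)$, so we assume $\kappa=0$ and show that $h\to1$. Set
\[
H(x)=\frac{x^{a-1}h(x)}{\Gamma(a)},\qquad U(x)=\int_0^xH,\qquad g(t)=\int_0^\infty e^{-tx}H(x)\dd x.
\]
Then $g(t)$ is finite for $t>0$ and infinite for $t<0$, and \eqref{eq:ren} reads
\begin{equation}\label{eq:conv}
H(x)\sim\frac{\Gamma(2a)}{\Gamma(a)}\,x^{-a}\,(H*H)(x).
\end{equation}

\medskip\noindent\textbf{Step 1: the order of $U$.} By \eqref{eq:conv} and the positivity of $h$ on $[1,\infty)$, there is $c_0>0$ with $H\ge c_0x^{-a}H*H$ everywhere. So $U(2X)\ge c_0(2X)^{-a}U(X)^2$, which means that $u(X)=c_0(4X)^{-a}U(X)$ satisfies $u(2X)\ge u(X)^2$. If $u(X)>1$ for some $X$, then $U(2^jX)$ grows exponentially in $2^j$, and $g(t)=\infty$ for small $t>0$. Hence $U(X)\le CX^a$ for all $X>0$.

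Next, for $X$ large and $r\ge X$, let $G(r)=X^{-a}\int_X^re^{x/X}H(x)\dd x$ and $\eta=eX^{-a}U(X)$. By \eqref{eq:conv}, $G(r)\le C_0(\eta+G(r))^2$, with $C_0$ independent of $X$ and $r$. If $4C_0\eta<1$, the continuous function $G$, which starts from $0$, never takes the value $\eta$. Then $g(-1/X)<\infty$, a contradiction. Hence $U(X)\ge cX^a$ for large $X$.

\medskip\noindent\textbf{Step 2: weak convergence.} Let $v(\tau)=e^{-a\tau}g(e^{-\tau})$. By Step 1, $v$ is bounded on $\R$ and $\liminf_{\tau\to+\infty}v(\tau)>0$. Its derivatives are bounded as well, since $t^j|g^{(j)}(t)|\le C_jg(t/2)$. As $g(0+)=\infty$, we may take Laplace transforms in \eqref{eq:conv}:
\[
g(t)\underset{t\downarrow0}\sim\frac1{B(a,a)}\int_t^\infty(u-t)^{a-1}g(u)^2\dd u.
\]
With $u=te^r$, this says that $v-K*v^2\to0$ at $+\infty$. Every limit of translates of $v$ towards $+\infty$ therefore satisfies the hypotheses of Lemma \ref{lem:liou}. So $v(\tau)\to1$, and Karamata's Tauberian theorem gives $U(x)\sim x^a/\Gamma(a+1)$. In other words,
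\begin{equation}\label{eq:weak}
h(xs)s^{a-1}\dd s\underset{x\to\infty}\longrightarrow s^{a-1}\dd s\qquad\text{weakly on }[0,1].
\end{equation}

\medskip\noindent\textbf{Step 3: the pointwise lower bound.} Let $\pi$ be the law of $S$. Fix $\alpha\in(1/2,1)$ and $\delta>0$ with $\pi([\delta,1-\delta])>\alpha$. Suppose that $h\ge q$ on $[\delta x,(1-\delta)x]$, where $q\in(0,1]$. For $s\in[\delta,1-\delta]$ we then have
\[
h(xs)h(x(1-s))\ge q\,h(xs)+q\,h(x(1-s))-q^2.
\]
Integrating and using \eqref{eq:ren} and \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:improve}
h(x)\ge\alpha q(2-q)
\end{equation}
provided $x\ge x_0$, where $x_0\ge1/\delta$ does not depend on $q$.

Choose $q\in(0,2-1/\alpha]$ with $h\ge q$ on $[1,x_0]$. Since $\alpha q(2-q)\ge q$, this bound extends by induction to $[1,x_0(1-\delta)^{-j}]$ for all $j$. Thus $q_*=\min(1,\liminf h)$ is positive. Using \eqref{eq:improve} again gives $q_*\ge\alpha q_*(2-q_*)$, that is, $q_*\ge2-1/\alpha$. Letting $\alpha\uparrow1$, we get $\liminf h\ge1$.

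\medskip\noindent\textbf{Step 4: the pointwise upper bound.} Step 3 and \eqref{eq:weak} imply $\int_0^1|h(xs)-1|s^{a-1}\dd s\to0$. With $h^*(x)=\sup_{[x/2,x]}h$, we deduce that
\[
h(x)\sim2\int_0^{1/2}h(xs)h(x(1-s))\pi(\dd s)\le2\int_{1/2}^1h(xs)\pi(\dd s)+o(1)\,h^*(x).
\]
By \eqref{eq:weak}, the first term on the right is at most $1+o(1)+2\pi([1-\delta,1])h^*(x)$, for every $\delta>0$. Hence $h(x)\le1+o(1)+o(1)h^*(x)$. If $h$ were unbounded, this would fail along points where $h(x)=h^*(x)\to\infty$. So $h$ is bounded, and then $\limsup h\le1$.\qed

\begin{remark}\label{rem:a}
The linearization of \eqref{eq:ren} around $1$ is solved by $x^z$ whenever $2\E[S^z]=1$. As $a\to\infty$, $2\E[S^z]\to2^{1-z}$, so by Hurwitz's theorem this equation acquires nonreal roots with positive real part. We therefore expect an oscillating prefactor when $k$ is large, although we have not proved this. The threshold $3$ is probably not optimal.
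\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Brownian tree: proof of Theorems \ref{thm:B1} and \ref{thm:B2}}

The dislocation measure of the CRT is $\sqrt{2/\pi}\,\nu_{1/2}$, and the constant factor does not affect the genealogy. For $k=2$ we have $a=1/2$, $B(a,a)=\pi$ and $C_p=4\sqrt{2/\pi}\,(1-p)/p$. Theorem \ref{thm:sharp} gives the moments, as well as
\[
\varrho(1-\eps)\sim\frac{\sqrt2}\pi\,\frac{1-p}p\,\kappa_p^2\,\eps^{-5/2}\exp\Big(-\frac{\kappa_p^2}{4\eps}\Big).
\]
Integrating, and noting that $1-\Lambda_p$ has the law of $\Lambda_{1-p}$, we obtain Theorem \ref{thm:B1}. Theorem \ref{thm:B2} is the critical case of Theorems \ref{thm:low} and \ref{thm:up}, with $\m=\sqrt{2/\pi}$ and
\[
J_{1/2}(u)=(1-u)\log(1-u)-(2-u)\log(1-u/2)\underset{u\downarrow0}\sim u^2/4.
\]

\subsection{Phylogenetic models}

Aldous's beta-splitting trees with $\beta\in(-2,-1)$ and Ford's trees with parameter in $(0,1)$ have the law of the tree shapes spanned by samples from binary fragmentation trees \cite{HMPW}. These satisfy \eqref{eq:H}, with $\gamma=-1-\beta$ in the first case and $\gamma$ equal to Ford's parameter in the second \cite[Section 5]{HM}. Theorems \ref{thm:low} and \ref{thm:up} thus apply to the discrete trees with $kn$ leaves, grouped uniformly at random. For the beta-splitting trees, Theorem \ref{thm:sharp} also applies when $(k-1)\gamma\le3$, and in particular for all these $\beta$ when $k\le4$.

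\subsection{The area of a fragmentation}\label{sec:area}

In the supercritical case, $N_n/n^\gamma$ converges to a multiple of $A_{k\gamma}$, where $A_\rho=\int_0^\infty\sum_iF_i(t)^\rho\dd t$, a variable with finite mean for $\rho>1$ \cite{HM}. For the CRT, these variables also arise as limits of sums of powers of subtree sizes in conditioned Galton--Watson trees \cite{FJ}.

\begin{proposition}
Let $\nu=\nu_\gamma$ and $1<\rho\le3+\gamma$. There exists $\kappa>0$ such that
\[
\E[e^{-\lambda A_\rho}]\underset{\lambda\to\infty}\sim\frac{2\lambda}{B(\rho-\gamma,\rho-\gamma)}\exp(-\kappa\lambda^{1/\rho}).
\]
\end{proposition}

\begin{proof}
Let $f(x)=\E\exp(-x^\rho A_\rho)$ and define $Q_x$ as in \eqref{eq:gen}. In the spinal decomposition, the factors $w$ are replaced by $\exp(-\int_0^ty(r)^\rho\dd r)$, which gives $\int(Q_x-1)\dd\nu=x^\rho$. Since $Q_x(s)\ge f(xs)\ge1-C(xs)^\rho$, we get $\int_{1/3}^{1/2}Q_x\dd\nu\le Cx^\rho$ for $x\ge1$. So for $\eta>0$ small, $h_1(x)=\eta x^{-\rho}f(x)$ satisfies
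\[
h_1(x)\ge\min_{1/3\le s\le1/2}h_1(xs)h_1(x(1-s)),\qquad x\ge3.
\]
A bound $h_1(x)\ge e^{-Cx}$ on $[1,3]$ therefore extends to $[1,\infty)$. Arguing as in Section \ref{sec:lap}, $\log f$ is Lipschitz and $\int_{1/x}^{1/2}Q_x\dd\nu=x^\rho+O(x^\gamma)$. Apply Theorem \ref{thm:ren} with $a=\rho-\gamma$ and $h(x)=\frac12B(a,a)x^{-\rho}f(x)\ind{x\ge1}$. Finally, $f\le1$ forces $\kappa>0$.
\end{proof}

For $\gamma=1/2$, the variable $\sqrt{\pi/2}\,A_{3/2}$ is the area under the normalized Brownian excursion. The proposition then gives the prefactor $\sqrt{2\pi}\,\lambda$. This agrees with the leading term of the classical series over the zeros of the Airy function \cite{Janson}.

\end{document}
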